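# A short fibrewise proof of Hamilton's theorem on Bohr–Sommerfeld fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact prequantized symplectic $2n$-manifold with a locally toric Lagrangian fibration. Hamilton proved that the cohomology of the sheaf of leafwise flat sections is concentrated in degree $n$, with one generator for each nonsingular Bohr–Sommerfeld fibre. We give a short proof in which every computation takes place on a single fibre. On a singular fibre the sheaf is zero. On a regular fibre its cohomology comes from cutting circles in half. A compactness argument finishes the proof.

## 1. The theorem

Put $T=\mathbb R/2\pi\mathbb Z$. For $0\le k\le n$, the *model space* is
$$X_k=(\mathbb R\times T)^{n-k}\times\mathbb C^k,$$
with coordinates $(t_j,\theta_j)$ for $1\le j\le n-k$ and $z_l=x_l+iy_l$ for $1\le l\le k$. Its symplectic form is $d\alpha$, where
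$$\alpha=\sum_j t_j\,d\theta_j+\tfrac12\sum_l(x_l\,dy_l-y_l\,dx_l).$$
Put $s_l=\frac12|z_l|^2$ and $\mu_k=(t,s)\colon X_k\to\mathbb R^{n-k}\times\mathbb R_{\ge0}^k$.

Let $(M,\omega)$ be a symplectic $2n$-manifold. Following [H, Definition 2.8], a map $\mu\colon M\to B$ to a topological space is a *locally toric singular Lagrangian fibration* if it is locally one of the maps $\mu_k$. That is, each point of $B$ has an open neighbourhood $U$ and a homeomorphism of $U$ onto an open set $\Omega\subset\mathbb R^{n-k}\times\mathbb R^k_{\ge0}$, for some $k$, which is covered by a symplectomorphism $\mu^{-1}(U)\cong\mu_k^{-1}(\Omega)$. The fibres $F_b=\mu^{-1}(b)$ are tori. A fibre is *regular* if it has dimension $n$, and *singular* otherwise.

Let $(L,\nabla)$ be a prequantum line bundle, so that locally $\nabla=d-i\Theta$ with $d\Theta=\omega$. Let $\mathcal J$ be the sheaf of *leafwise flat* sections: the smooth sections of $L$ whose covariant derivative vanishes in all directions tangent to fibres. A fibre $F_b$ is *Bohr–Sommerfeld* if the line bundle $L|_{F_b}$ has a nonzero parallel section.

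**Theorem** (Hamilton [H, Theorem 8.10]). *Let $M$ be compact, and let $S$ be the set of $b\in B$ for which $F_b$ is regular and Bohr–Sommerfeld. Then $S$ is finite, and*
$$H^q(M,\mathcal J)=0\quad(q\ne n),\qquad H^n(M,\mathcal J)\cong\bigoplus_{b\in S}\mathbb C .$$

The proof shows that the isomorphism is given by restriction to the fibres over $S$.

## 2. Earlier proofs, and what is new

The case without singular fibres is due to Śniatycki [Sn]. Miranda and Presas [MP] gave a short derivation of that case from a Künneth formula, which they prove using Kostant's resolution of $\mathcal J$ by leafwise forms and Fourier series.

I know of two proofs of the full theorem.

* **Hamilton [H]** computes the Čech cohomology of cylinders and discs with a cofinal family of "brick wall" covers. He passes to higher-dimensional models with Leray spectral sequences for three different projections. He then transports the results to $M$ and glues them.
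* **Solha [So]**, building on Rawnsley [R], constructs a homotopy operator on Kostant's complex from a circle action. He proves a smooth division lemma for the function $\mathrm{holonomy}^{-1}-1$, including at its critical points. He deduces a Poincaré lemma at the singularities, so that Kostant's complex still resolves $\mathcal J$, and then computes its cohomology on the models. His method also covers noncompact manifolds.

Both proofs compute the cohomology of open model neighbourhoods, including those of singular points.

**What is new** is a proof that avoids all of these computations. We restrict the sheaf to each fibre, singular or not, *before* taking cohomology. The singular case then needs no cohomological calculation, and the regular case reduces to a $2\times2$ matrix. The proof uses no Čech cochains, spectral sequences, Kostant resolution, singular Poincaré lemma, Künneth formula or Fourier series. Its only analysis is parallel transport and the fundamental theorem of calculus. No result from the papers above is assumed, so Śniatycki's theorem for compact $M$ with torus fibres is reproved along the way.

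Several ingredients have precedents. The holonomy argument in Lemma 1 appears in [R] and in [H, Proposition 4.3]. Hamilton notes that the stalk at the origin of $\mathbb C$ vanishes, but goes on to compute the cohomology of the disc by hand. He also uses germs along a regular fibre and induction on circle factors [H, §7.4]. Our induction is the usual derivation of the Wang sequence. Lemma 3 is a form of the classical Vietoris–Begle theorem, and we include its proof.

## 3. Standard facts about sheaves

Let $\mathcal F$ be a sheaf of abelian groups on a compact Hausdorff space $X$. On such spaces sheaf cohomology agrees with the Čech cohomology used in [H]; see [B, §III.4].

For closed $K\subset X$, write $H^q(K,\mathcal F)$ for the cohomology of the restricted sheaf $\mathcal F|_K$, which has the same stalks as $\mathcal F$ at points of $K$. Thus the stalks of $\mathcal J|_{F_b}$ consist of germs of sections *on $M$*, and these depend on the variables transverse to $F_b$.

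We use four textbook properties, valid for every sheaf [B, §§II.10–II.13].

**(Pair)** Let $Z\subset X$ be closed. Let $\mathcal F'\subset\mathcal F$ be the subsheaf with zero stalks on $Z$ and the same stalks as $\mathcal F$ elsewhere. There is an exact sequence
$$\cdots\to H^q(X,\mathcal F')\to H^q(X,\mathcal F)\to H^q(Z,\mathcal F)\to H^{q+1}(X,\mathcal F')\to\cdots.$$

**(Mayer–Vietoris)** For closed $K,K'\subset X$ there is an exact sequence, with coefficients in $\mathcal F$,
$$\cdots\to H^{q-1}(K\cap K')\to H^q(K\cup K')\to H^q(K)\oplus H^q(K')\to H^q(K\cap K')\to\cdots.$$

**(Continuity)** A class in $H^q(X,\mathcal F)$ that restricts to zero on a closed set restricts to zero on some neighbourhood of that set.

**(Homotopy)** Let $I$ be a compact interval and $p\colon X\times I\to X$ the projection. Then $p^*\colon H^q(X,\mathcal F)\to H^q(X\times I,p^{-1}\mathcal F)$ is an isomorphism. Its inverse is restriction to any slice $X\times\{r\}$.

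## 4. The proof

### Coordinates near a fibre

Fix $b\in B$ and a chart around it. If $s_l(b)>0$, the polar coordinates $(s_l,\phi_l)$, with $\phi_l=\arg z_l$, turn that factor $\mathbb C$ into a cylinder factor near $F_b$, because $dx_l\wedge dy_l=ds_l\wedge d\phi_l$. After making these changes and translating $t$, we may identify a neighbourhood of $F_b$ with
$$N=\{|t_j|<\varepsilon,\ s_l<\varepsilon\ \text{ for all }j,l\}\subset X_k,\qquad F_b=\{t=0,\ z=0\},$$
where $0<\varepsilon<1$. The set $N$ is a union of fibres, and $F_b$ is regular exactly when $k=0$.

The connection $\nabla+i\alpha$ is flat on $N$. It therefore has a nowhere zero parallel section $u$ on the universal cover of $N$, where $\theta$ ranges over $\mathbb R^{n-k}$. The deck transformation $\theta_j\mapsto\theta_j+2\pi$ multiplies $u$ by a constant $c_j\ne0$. Put $\sigma=e^{it\cdot\theta}u$. This is a multivalued frame of $L$ over $N$, and
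$$\theta_j\mapsto\theta_j+2\pi\quad\text{multiplies $\sigma$ by}\quad h_j:=c_je^{2\pi it_j}.\tag{1}$$

The tangent spaces to the fibres are spanned by the vector fields $\partial_{\theta_j}$ and $\partial_{\phi_l}=x_l\partial_{y_l}-y_l\partial_{x_l}$. The form $\alpha$ takes the values $t_j$ and $s_l$ on them. Since $\nabla u=-i\alpha\, u$, a local section $f\sigma$ is leafwise flat if and only if
$$\partial_{\theta_j}f=0,\qquad \partial_{\phi_l}f=is_lf\qquad\text{for all }j,l.\tag{2}$$

Along the fibre over $(t,s)$, the multivalued parallel sections are the constant multiples of $e^{is\cdot\phi}\sigma$, where terms with $s_l=0$ are omitted. So this fibre is Bohr–Sommerfeld if and only if every $h_j(t)$ equals $1$ and every $s_l$ is an integer. In particular,
$$F_b\text{ is Bohr–Sommerfeld}\iff c_j=1\text{ for all }j.\tag{3}$$
Moreover, for small $\varepsilon$ no other fibre in $N$ is Bohr–Sommerfeld. Finitely many such sets $N$ cover $M$, so $S$ is finite.

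### Singular fibres

**Lemma 1.** *If $F_b$ is singular, then $\mathcal J|_{F_b}$ is the zero sheaf.*

*Proof.* Here $k\ge1$. Represent a germ of $\mathcal J$ at a point of $F_b$ by a section $f\sigma$ on a small coordinate ball centred at that point. The ball is invariant under rotation of $z_1$. Integrating (2) over one full rotation gives $f=e^{2\pi is_1}f$. Hence $f=0$ wherever $0<s_1<1$. These points are dense in the ball, so $f=0$. ∎

### Regular fibres

**Lemma 2.** *If $F_b$ is regular, then $H^q(F_b,\mathcal J)=0$ for $q\neq n$. The group $H^n(F_b,\mathcal J)$ is $\mathbb C$ if $F_b$ is Bohr–Sommerfeld, and $0$ otherwise.*

*Proof.* Here $k=0$. Let $A$ be the ring of germs at $0$ of smooth complex functions of $t_1,\dots,t_n$, and put
$$A_j=A/(h_1-1,\dots,h_j-1),\qquad A_0=A.$$

We first identify these rings. If $c_j\ne1$, then $h_j-1$ is a unit of $A$. If $c_j=1$, it is $t_j$ times a unit. The ideal $(t_1,\dots,t_j)$ consists of the germs that vanish on $\{t_1=\dots=t_j=0\}$, by Hadamard's formula
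$$a(t)-a(0,\dots,0,t_{j+1},\dots,t_n)=\sum_{m\le j}t_m\int_0^1(\partial_ma)(rt_1,\dots,rt_j,t_{j+1},\dots,t_n)\,dr.$$
So $A_j$ is the ring of germs in $t_{j+1},\dots,t_n$ if $c_1=\dots=c_j=1$, and it is zero otherwise. This has two consequences.

* (a) By (3), $A_n$ is $\mathbb C$ if $F_b$ is Bohr–Sommerfeld, and $0$ otherwise.
* (b) Multiplication by $h_j-1$ is injective on $A_{j-1}$. Indeed, $h_j-1\neq0$ for small $t_j\neq0$, and a continuous germ that vanishes for $t_j\ne0$ is zero.

Now let $T^j=\{\theta_{j+1}=\dots=\theta_n=0\}\subset F_b$, so that $T^n=F_b$. By (a), it suffices to prove that, as $A$-modules,
$$H^j(T^j,\mathcal J)\cong A_j,\qquad H^q(T^j,\mathcal J)=0\quad(q\ne j).\tag{4}$$

By (2), the leafwise flat sections are locally the sections $a(t)\sigma$. So wherever a branch of $\theta$ is chosen, $a\mapsto a\sigma$ identifies the constant sheaf $A$ with $\mathcal J|_{F_b}$. As $T^0$ is a point, this gives (4) for $j=0$.

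Suppose (4) holds for $j-1$. Cut $T^j$ into the halves
$$K=T^{j-1}\times[0,\pi],\qquad K'=T^{j-1}\times[\pi,2\pi].$$
On each half take $\theta_j$ in the indicated interval. Then $a\sigma|_{\theta_j=0}\mapsto a\sigma$ identifies the pullback of $\mathcal J|_{T^{j-1}}$ with the restriction of $\mathcal J$ to that half. This map is well defined because, by (1), a change of branch in another angle multiplies both sides by the same element of $A$.

By (Homotopy), each of $K$, $K'$ and the two components of $K\cap K'$ therefore has cohomology $A_{j-1}$, concentrated in degree $j-1$. The identifications from $K$ and $K'$ agree on the component $\theta_j=\pi$. On the other component they differ by the factor $h_j$, by (1). Thus (Mayer–Vietoris) gives $H^q(T^j,\mathcal J)=0$ for $q\ne j-1,j$, and an exact sequence of $A$-modules
$$0\to H^{j-1}(T^j,\mathcal J)\to A_{j-1}^{\oplus2}\xrightarrow{\ \begin{pmatrix}-1&1\\-1&h_j\end{pmatrix}\ }A_{j-1}^{\oplus2}\to H^j(T^j,\mathcal J)\to0 .$$
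Row and column operations reduce the matrix to $\operatorname{diag}(1,\,h_j-1)$. Its kernel is zero by (b), and its cokernel is $A_j$. This proves (4). ∎

### From the fibres to $M$

**Lemma 3.** *Let $\mathcal F$ be a sheaf on $M$ with $H^q(F_b,\mathcal F)=0$ for all $q$ and $b$. Then $H^q(M,\mathcal F)=0$ for all $q$.*

*Proof.* Call a compact union of fibres a *block*. Then $M$ is a block, and finite unions and intersections of blocks are blocks. Each fibre has a neighbourhood basis of blocks, namely the sets $\{|t_j|\le\delta,\ s_l\le\delta\}\subset N$ with $0<\delta<\varepsilon$.

We show by induction on $q$ that $H^q(K,\mathcal F)=0$ for every block $K$. This is trivial for $q=-1$. Let $q\ge0$ and $\xi\in H^q(K,\mathcal F)$. The class $\xi$ vanishes on each fibre in $K$. By (Continuity), it vanishes on a block that is a neighbourhood of that fibre in $K$. By compactness, $K$ is a finite union of blocks on each of which $\xi$ vanishes.

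If $\xi$ vanishes on blocks $K_1,K_2\subset K$, then it vanishes on $K_1\cup K_2$ by (Mayer–Vietoris), because $H^{q-1}(K_1\cap K_2,\mathcal F)=0$ by induction. Hence $\xi=0$. ∎

**Proof of the Theorem.** Let $Z=\bigsqcup_{b\in S}F_b$. This set is closed because $S$ is finite. Let $\mathcal J'\subset\mathcal J$ be the subsheaf with zero stalks on $Z$ and the same stalks as $\mathcal J$ elsewhere.

On a fibre in $Z$, the sheaf $\mathcal J'$ is zero. On any other fibre it equals $\mathcal J$, which has no cohomology there by Lemmas 1 and 2. So $H^*(M,\mathcal J')=0$ by Lemma 3. By (Pair), restriction is an isomorphism
$$H^q(M,\mathcal J)\ \xrightarrow{\ \sim\ }\ H^q(Z,\mathcal J)=\bigoplus_{b\in S}H^q(F_b,\mathcal J).$$
By Lemma 2, each summand is $\mathbb C$ for $q=n$ and $0$ otherwise. ∎

## 5. Why singular fibres do not count

Hamilton remarks in his introduction that the underlying reason for the absence of a contribution from singular Bohr–Sommerfeld fibres is unclear. Lemma 1 supplies one. It says that $\mathcal J$ is the extension by zero of its restriction to the open union $M_{\mathrm{reg}}$ of the regular fibres. For compact $M$ this gives
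$$H^q(M,\mathcal J)=H^q_c(M_{\mathrm{reg}},\mathcal J),$$
where the subscript denotes compact supports. The quantization therefore depends only on the regular part of the fibration. For a toric manifold, that is the part over the interior of the moment polytope.

## References

[B] G. E. Bredon, *Sheaf Theory*, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

[H] M. D. Hamilton, *Locally toric manifolds and singular Bohr–Sommerfeld leaves*, Mem. Amer. Math. Soc. 207 (2010), no. 971. Numbering follows arXiv:0709.4058.

[MP] E. Miranda and F. Presas, *Geometric quantization of real polarizations via sheaves*, J. Symplectic Geom. 13 (2015); arXiv:1301.2551.

[R] J. H. Rawnsley, *On the cohomology groups of a polarisation and diagonal quantisation*, Trans. Amer. Math. Soc. 230 (1977), 235–255.

[Sn] J. Śniatycki, *On cohomology groups appearing in geometric quantization*, in: Differential Geometrical Methods in Mathematical Physics (Bonn, 1975), Lecture Notes in Mathematics 570, Springer, 1977.

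[So] R. Solha, *Circle actions in geometric quantisation*, J. Geom. Phys. 87 (2015); arXiv:1301.1220.
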